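# Persistence of linear processes with bounded innovations and a conditional Littlewood–Offord inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_n=\sum_{k\ge0}c_k\xi_{n-k}$, where the i.i.d. innovations have an arbitrary bounded law and the coefficients decrease in a regularly or rapidly varying way. We determine how the probability of staying above a level for $n$ steps decays. For coefficients of index $-\alpha<-1$, this probability is asymptotic to $C\lambda^n$ at all levels if and only if $\sum kc_k<\infty$. In that case the conditioned process has a quasi-stationary limit, and otherwise we find the order of the subexponential correction. For non-summable coefficients we compute the logarithmic asymptotics with an explicit constant, and their order differs from the Gaussian one.

The main tool is an anti-concentration inequality that holds uniformly under conditioning on any number of persistence constraints.

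## 1. Introduction and main results

### 1.1. Motivation

Take independent copies $\{\xi_n\}_{n\in\mathbb Z}$ of a bounded random variable $\xi$ with mean zero and variance $\sigma^2>0$. A square-summable positive sequence $\{c_k\}$ defines the stationary *linear process*
$$X_n=\sum_{k\ge0}c_k\xi_{n-k}.$$
For a level $h\in\mathbb R$, put $\tau=\inf\{n\ge1:X_n<h\}$. Our subject is the *persistence probability* $u_n=\mathbb P(\tau>n)$.

The choice $c_k=a^k$ gives the AR(1) chain. Hinrichs, Kolb and Wachtel [HKW] proved that $\mathbb P_x(\tau>n)\sim V(x)\lambda^n$ for a class of innovations with a density. Vysotsky and Wachtel [VW] suggested that the local structure of the law should not matter, and confirmed this for $\pm1$ innovations and $a\le2/3$. Both proofs rest on compactness properties of the killed transition operator, as does the study of finite-order models in [AMZ]. For chains without densities under soft killing, see [CSV].

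When $c_k$ decays like a power, there is no finite-dimensional Markov structure, and the results known to us are Gaussian. Dembo and Mukherjee [DM] found the order of $\log u_n$ for non-summable correlations. Feldheim, Feldheim and Mukherjee [FFM1] proved that the exponential rate exists under spectral conditions. Feldheim, Feldheim and Muirhead [FFM2] obtained exact logarithmic asymptotics under long memory. Asymptotics up to a factor $1+o(1)$ were recently found for fractional Brownian motion; see Hashorva and Novikov [HN], who extend work of Mönch.

In this paper we assume neither a Markov property nor any smoothness of the innovations. We show that the heuristic of [VW] is valid for linear processes up to a sharp threshold on the memory, and we describe what happens beyond it.

### 1.2. Main results

We assume throughout that, for some $\alpha\in(\frac12,\infty]$,
$$c_0>c_1>\dots>0,\qquad \lim_{k\to\infty}c_{\lfloor tk\rfloor}/c_k=t^{-\alpha}\quad\text{for all }t>1. \tag{1}$$
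For $\alpha=\infty$ the limit is zero, which covers geometric and stretched exponential coefficients. Let $\mathcal S$ be the support of $\xi$, and put
$$b=\max\mathcal S,\quad b_-=-\min\mathcal S,\quad b'=\sup(\mathcal S\setminus\{b\}),\quad p=\mathbb P(\xi=b),\quad s_x=\sum_{0\le k<x}c_k.$$

Suppose first that $\alpha>1$. Define
$$s=\sum_{k\ge0}c_k,\qquad r_n=s-s_n,\qquad G_n=\sum_{k=1}^nr_k=\sum_{k\ge1}\min(k,n)c_k,\qquad h_*=bs-(b-b')c_0.$$
Levels $h\ge h_*$ are trivial. There survival a.s. forces $\xi_1=\dots=\xi_n=b$, so that $u_n=u_1p^{n-1}$.

The *state* at time $n$ is $(\xi_{n+j})_{j\le0}$, a point of the compact space $\mathcal Y=[-b_-,b]^{\{j\le0\}}$. We write $\mathbb P_y$ for the law of the process whose state at time $0$ is $y$.

**Theorem 1.** *Let $\alpha>1$ and $h<h_*$. Then $\lambda=\lambda(h)=\lim u_n^{1/n}$ exists and exceeds $p$.*

*a) Assume that $\sum kc_k<\infty$. Then $\lambda^{-n}u_n$ has a positive limit, and*
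$$\lim_{n\to\infty}\lambda^{-n}\mathbb P_y(\tau>n)=V(y),\qquad y\in\mathcal Y,$$
*where $V$ is bounded and $V(y)>0$ whenever $\mathbb P_y(\tau>1)>0$. For such $y$, the law of the state at time $n$ given $\tau>n$ converges weakly to a measure $\nu$ that does not depend on $y$. This measure is quasi-stationary: under $\mathbb P_\nu(\,\cdot\mid\tau>1)$, the state at time $1$ has law $\nu$.*

*b) Assume that $\sum kc_k=\infty$. Then $0\le\log(\lambda^n/u_n)\le CG_n$. Moreover,*
$$\log(\lambda^n/u_n)\asymp G_n\qquad\text{as }n\to\infty \tag{2}$$
*for all $h$ in a non-empty open set $\mathcal U$. This set meets every open subinterval of $(-\infty,h_*)$ on which $\lambda$ is not constant. If $\mathcal S$ is an interval, then $\mathcal U$ contains all of $(-b_-s,bs)$.*

Since $\sigma^2c_0c_k\le\operatorname{Cov}(X_0,X_k)\le\sigma^2sc_k$, we obtain a criterion that does not involve the law of $\xi$.

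**Corollary 2.** *Let $\alpha>1$. Then $u_n\sim C(h)\lambda(h)^n$ with $C(h)>0$ for every $h<bs$ if and only if $\sum_kk\operatorname{Cov}(X_0,X_k)<\infty$.*

For $\alpha\le1$, put $\Lambda(x)=\log\mathbb Ee^{-x\xi}$ and
$$\kappa=\frac{\Gamma(\alpha)^2}{\Gamma(2-\alpha)^2\,\Gamma(2\alpha)\,\Gamma(2\alpha-1)},\qquad
\chi=\begin{cases}\Big(\frac{1-\alpha}{\alpha}\int_0^\infty\Lambda(u^{-\alpha})\,du\Big)^{\alpha},&\alpha<1,\\ b_-,&\alpha=1.\end{cases}$$

**Theorem 3.** *Let $\alpha\in(\frac12,1]$ and $\sum c_k=\infty$. For every $h\in\mathbb R$,*
$$-\log u_n\sim\frac{\kappa\chi^2}{2\sigma^2}\;n\Big(\frac{s_{2\log s_n}}{s_n}\Big)^2.$$

For $c_k\sim k^{-\alpha}$, the two theorems cover every exponent for which the process exists. In the table, $h<h_*$ in the first row and $h\in\mathcal U$ in the next two.

| Exponent | $\log\mathbb P(\tau>n)$ |
|---|---|
| $\alpha>2$ | $n\log\lambda+\text{const}+o(1)$ |
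| $\alpha=2$ | $n\log\lambda-\Theta(\log n)$ |
| $1<\alpha<2$ | $n\log\lambda-\Theta(n^{2-\alpha})$ |
| $\alpha=1$ | $\sim-\frac{b_-^2}{2\sigma^2}\,n\,(\log\log\log n/\log n)^2$ |
| $\frac12<\alpha<1$ | $\sim-\frac{\kappa\chi^2}{2\sigma^2}\,n^{2\alpha-1}\big(2(1-\alpha)\log n\big)^{2-2\alpha}$ |

The threshold in Theorem 1 comes from the following inequality.

**Theorem 4.** *Let $1<\alpha<\infty$ and $H<h_*$. There is a constant $C$ such that*
$$\mathbb P\big(X_k\in I\mid X_j\ge h_j\text{ for all }j\in F\big)\le C|I|$$
*for all finite $F\subset\mathbb Z$, all levels $h_j\le H$, all $k\in\mathbb Z$ and all intervals $I$.*

**Remark 5.**

(a) For the AR(1) chain of [VW], centring the innovations only shifts the level, and $h<h_*$ becomes $a>1/2$. Thus Theorem 1.a includes the range $a>2/3$ left open there. It gives no explicit formula for $\lambda$ or $V$.

(b) Let $1<\alpha<\infty$. By Theorem 4, the law of $X_0$ under $\nu$ has a bounded density, even for $\pm1$ innovations. By Theorem 4 and Lemma 6.a below, $\lambda$ is locally Lipschitz on $(-\infty,h_*)$. This contrasts with the singular measures found in [VW].

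(c) Some restriction on the level is needed in (2). For symmetric $\pm1$ innovations with $c_1>r_2$ and $h=-c_0$, survival just forbids two consecutive values $-1$, and there is no correction.

(d) For Gaussian innovations and $c_k\sim k^{-\alpha}$ with $\alpha<1$, the order of $-\log u_n$ is $n^{2\alpha-1}\log n$ [DM, FFM2]. By Theorem 3, no bounded law has this order. The constant also depends on more than the variance.

(e) We do not identify a constant in (2). Summable coefficients with $\alpha=1$ and unbounded innovations are not treated.

### 1.3. Outline of the approach

Raising an innovation preserves survival and moves $X_k$ to the right. If there are many different ways to do this, the conditional law of $X_k$ cannot concentrate. This is the antichain idea of Erdős [E], used with a two-point decomposition of the innovations as in [AGKW].

The difficulty is that conditioning might leave almost nothing to raise, and our proof that it does not itself needs anti-concentration. We break this circle by induction on the number of constraints, which gives a Hölder bound. A second argument improves it to a Lipschitz bound (Sections 2 and 3).

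Section 4 replaces compactness by a renewal decomposition, modelled on Kesten's irreducible bridges [K]. The condition $\sum kc_k<\infty$ plays the role of Ruelle's condition [R] for one-dimensional Gibbs states. Section 5 shows that it is necessary. Section 6 is independent of the others, and adapts the entropic repulsion strategy of [BDZ, FFM2].

We often use the Harris inequality: increasing events of independent real random variables are positively correlated. Standard facts on regular variation are taken from [BGT].

## 2. Barriers and the cost of moving them

In Sections 2–5 we assume that $\alpha>1$, rescale so that $b+b_-=1$, and fix $H<h_*$. By (1), for every $\beta\in(1,\alpha)$,
$$c_m\le C(k/m)^\beta c_k\quad(1\le k\le m),\qquad r_k\le Ckc_k\quad(k\ge1). \tag{3}$$
If $\alpha<\infty$, the convergence in (1) is locally uniform, $c_k=k^{-\alpha+o(1)}$, and $r_k\sim kc_k/(\alpha-1)$.

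The Harris inequality gives $u_{n+m}\ge u_nu_m$. Hence $\lambda$ exists, $u_n\le\lambda^n$, and $\lambda(H)\ge\pi_0:=\mathbb P(X_0\ge H)>0$. Fix $b_1\in\mathcal S\setminus\{b\}$ with
$$bs-(b-b_1)c_0>H. \tag{4}$$

Let us check that $\lambda(H)>p$ when $p>0$. Take a small neighbourhood $J\not\ni b$ of $b_1$ and a large $d$, and divide time into blocks of length $2d$. Suppose that each block has one innovation in $J$, located in its first half, and all the others equal to $b$. By (4), $X_k\ge H$ from the second block on. Thus $\lambda(H)^{2d}\ge d\,\mathbb P(\xi\in J)\,p^{2d-1}>p^{2d}$.

We can therefore fix $\rho$ and $\delta>0$ such that
$$\mathbb P(\xi\ge b-2\delta)<\rho<\lambda(H),\qquad (b-2\delta)s>H.$$

A *barrier* is a function $f:\mathbb Z\to[-\infty,H]$ that is finite at finitely many times, called its *constraints*. Put
$$B_f=\{X_k\ge f_k\text{ for all }k\},\qquad Z(f)=\mathbb P(B_f),\qquad \mu_f=\mathbb P(\,\cdot\mid B_f).$$
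Constants $C$ never depend on the barrier. By the Harris inequality, deleting a constraint multiplies $Z$ by at most $1/\pi_0$.

Let $Q_N(\varepsilon)$ be the supremum of $\mu_f(X_k\in I)$ over barriers with at most $N$ constraints, all $k$, and intervals with $|I|\le\varepsilon$. By stationarity it suffices to take $k=0$. Put $Q_{-1}=0$ and $Q=\sup_NQ_N$. These functions are non-decreasing and subadditive in $\varepsilon$.

**Lemma 6.** *Let $f$ have at most $N$ constraints, and let $e_k\ge0$.*

*a) $\log\big(Z(f-e)/Z(f)\big)\le\pi_0^{-1}\sum_{k:\,e_k>0}Q_{N-1}(e_k)$.*

*b) If $d$ is large, $e\le\delta c_{2d}$, and $e$ vanishes outside an interval of $d$ times, then $Z(f-e)\le Cd\,Z(f)$.*

*Proof.* a) Lower the constraints one at a time. The step at time $k$ multiplies $Z$ by
$$1+\mu(f_k-e_k\le X_k<f_k)/\mu(X_k\ge f_k),$$
where $\mu$ is the law conditioned on the other constraints. The denominator is at least $\pi_0$.

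b) Let $J$ be the interval. Among the times in $J$ and the $d$ times before it, find the first $j$ with $\xi_j<b-2\delta$, if there is one. Replace $\xi_j$ by a value of at least $b-\delta$.

For $k\in J$ with $k\ge j$, this increases $X_k$ by at least $\delta c_{2d}$. For the other $k\in J$ we already have $X_k\ge(b-2\delta)s-r_d\ge H$. So the replacement takes $B_{f-e}$ into $B_f$. Summing over $j$ gives $Z(f-e)\le\big(1+2d/\mathbb P(\xi\ge b-\delta)\big)Z(f)$. ∎

Let $\{\xi'_j\}$ be an independent copy of $\{\xi_j\}$. Call the site $j$ *raisable* if $\xi_j'-\xi_j\ge\delta$. To *raise* it means to exchange $\xi_j$ and $\xi'_j$. Exchanges preserve $\mathbb P$, and raising preserves membership in $B_f$. Raising a site $j\le0$ increases $X_0$ by
$$w_j=c_{|j|}\,|\xi_j-\xi'_j|.$$

**Lemma 7.** *Fix $\beta\in(1,\alpha)$. Let $f$ have at most $N$ constraints, let $W$ be an interval of $L$ times, and assume that*
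$$Q_{N-1}(c_k)\le L^{\beta+1}k^{-\beta},\qquad k\ge1. \tag{5}$$
*Then every event $E$ determined by $(\xi_j,\xi'_j)_{j\in W}$ satisfies*
$$\mu_f(E)\le e^{o(L)}\,\mathbb P(E)\big/\mathbb P(X_k\ge f_k\text{ for all }k\in W), \tag{6}$$
*uniformly in $N,f,W,E$. Moreover, there are $\theta\in(0,1)$ and $L_0$, independent of $N,f,W,E$, such that for $L\ge L_0$,*
$$\mu_f(E)\le\rho^{-L}\mathbb P(E),\qquad \mu_f(W\text{ has fewer than }\theta L\text{ raisable sites})\le e^{-\theta L}. \tag{7}$$

*Proof.* We may take $W=(-L,0]$. Let $f'$ be $f$ with the constraints in $W$ deleted. Let $\widetilde B$ be the event that $B_{f'}$ holds after all innovations in $W$ are replaced by $b$. This event is independent of $E$, and $B_f\subset\widetilde B\subset B_{f'-e}$, where $e_k=\min(r_k,Lc_k)$ for $k\ge1$ and $e_k=0$ otherwise. Therefore
$$\mathbb P(B_f\cap E)\le\mathbb P(E)Z(f'-e),\qquad Z(f)\ge Z(f')\,\mathbb P(X_k\ge f_k\text{ for all }k\in W).$$
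For (6), it remains to show that lowering $f'$ by $e$ increases $\log Z$ by $o(L)$. Put $A=(\beta+2)/(\beta-1)$ and consider three ranges of times.

The times $k\le\sqrt L$ contribute at most $\sqrt L\log(1/\pi_0)$.

By Lemma 6.a and (5), the times $k>L^A$ contribute at most $C\sum_{k>L^A}L^{\beta+2}k^{-\beta}\le C$.

The remaining times are covered by $O(\log L)$ intervals $[m,2m)$ with $\sqrt L\le m\le L^A$. On such an interval $e_k\le C\min(m,L)c_m$. By (3), this is at most $\delta c_{2d}$ for $d=\lfloor\eta m\min(m,L)^{-1/\beta}\rfloor$, where $\eta$ is a small constant. Note that $d\to\infty$ as $L\to\infty$. Applying Lemma 6.b $O(L^{1/\beta})$ times on each interval gives a total contribution of $O(L^{1/\beta}\log^2L)$. This proves (6).

The denominator in (6) is at least $\lambda(H)^{L}e^{-o(L)}$, which gives the first bound in (7).

For small $\theta_1$, the $\mathbb P$-probability that fewer than $\theta_1L$ sites of $W$ have $\xi_j<b-2\delta$ is at most $\rho_1^L$, for some $\rho_1<\rho$. So its $\mu_f$-probability is exponentially small. Given $\{\xi_j\}$, such sites are raisable independently, each with probability at least $\mathbb P(\xi\ge b-\delta)$. The second bound follows. ∎

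## 3. Anti-concentration under persistence

### 3.1. A Hölder bound

**Proposition 8.** *For every $\beta\in(1,\alpha)$ there is a $K$ such that $Q(c_k)\le Kk^{-\beta}$ for all $k\ge1$. In particular, if $\alpha<\infty$, then $Q(\varepsilon)\le\varepsilon^{1-o(1)}$ as $\varepsilon\to0$.*

*Proof.* We first show that there is a constant $C_1$ with the following property. For every integer $M\ge3$ and every $L\ge L_1(M)$, condition (5) implies
$$Q_N(\delta c_{2L}/M)\le\frac{C_1}MQ_N(c_L)+2e^{-\theta L}. \tag{8}$$

Let $f$ have at most $N$ constraints, and let $W=(-2L,-L]$. Sort the sites $j\in W$ with $|\xi_j-\xi_j'|\ge\delta$ into *classes* according to the value of $\lfloor M\log w_j\rfloor$. Exchanges do not affect the classes. Call a class *crowded* if it has more than $AL/M$ sites. We claim that $A$ can be chosen independently of $M$ so that, for large $L$,
$$\mu_f(\text{at least }\theta L/2\text{ sites lie in crowded classes})\le e^{-L}. \tag{9}$$

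If $\alpha=\infty$, the coefficients of two sites in one class differ by a factor of at most $e/\delta$. By (1), each class then has $o(L)$ sites, and none is crowded.

Let $\alpha<\infty$. The number of possible classes is bounded in $L$. Since $\alpha>1$ and (1) holds locally uniformly, for each $x>0$ at most $3L/M$ sites $j\in W$ share a given value of $\lfloor M\log(c_{|j|}x)\rfloor$. So each class has expected size at most $3L/M$ under $\mathbb P$.

At most $M/A$ classes are crowded. For a fixed family of at most $M/A$ classes, the number of sites they contain is a sum of independent indicators with mean at most $3L/A$. It reaches $\theta L/2$ with probability at most $(6e/(A\theta))^{\theta L/2}$, which is below $(\rho/e^2)^L$ for large $A$. A union bound and (7) give (9).

Let $E$ be the event that at least $\theta L/2$ sites of $W$ are raisable and lie in uncrowded classes. Then $\mu_f(E^c)\le2e^{-\theta L}$. Take an interval $I$ with $|I|\le\delta c_{2L}/M$, and put $I^+=I+[0,c_L]$. Raising one site, we get
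$$\frac{\theta L}2\,\mathbb P(B_f,\,E,\,X_0\in I)\le\sum_{j\in W}\mathbb P\big(B_f,\ X_0\in I^+,\ j\text{ is in an uncrowded class},\ w_j\in X_0-I\big).$$
The weights in question are at least $\delta c_{2L}$, so those in $X_0-I$ belong to at most two classes. Hence the sum is at most $2(AL/M)\,\mathbb P(B_f,X_0\in I^+)$. Since $|I^+|\le2c_L$, this proves (8) with $C_1=8A/\theta$.

Now fix $\beta'\in(\beta,\alpha)$. By (3), there is an integer $2\le t\le CM^{1/\beta'}$ such that $c_{tL}\le\delta c_{2L}/M$ for all $L\ge1$. Choose $M$ so that $C_1(2t)^\beta/M\le\frac12$, and then take $K$ large. We prove that $Q_N(c_k)\le Kk^{-\beta}$ by induction on $N$ and, for fixed $N$, on $k$.

The bound is trivial for $N=-1$ and for $k\le K^{1/\beta}$. Otherwise put $L=\lfloor k/t\rfloor$. Because $K$ is large, $L\ge L_1(M)$ and $L^{\beta+1}\ge K$. So the bound for $N-1$ implies (5). By (8) and the bound for $L<k$,
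$$Q_N(c_k)\le\frac{C_1}MKL^{-\beta}+2e^{-\theta L}\le\frac K2k^{-\beta}+2e^{-\theta L}\le Kk^{-\beta}.\qquad∎$$

From now on, (6) and (7) hold for all barriers and all large $L$.

### 3.2. The Lipschitz bound

Inequality (8) loses a constant factor at each scale. The next lemma moves mass to the right with a loss that is summable over scales.

**Lemma 9.** *Let $\alpha<\infty$. There is a $\gamma>0$ such that for all small $\varepsilon>0$, all barriers $f$ and all intervals $I$,*
$$\mu_f(X_0\in I)\le(1+\varepsilon^\gamma)\,\mu_f\big(X_0\in I+[\varepsilon-\varepsilon^{1+\gamma},\varepsilon]\big)+\exp(-\varepsilon^{-\gamma}).$$

*Proof.* Fix $\beta\in(1,\min(\alpha,2))$. Put $m=\lceil\varepsilon^{-2\gamma}\rceil$, let $L$ be the least integer with $c_L\le\varepsilon/m$, and let $d=\lfloor\sqrt{L/2}\rfloor$. For small $\varepsilon$ we have $d\ge\varepsilon^{-1/(5\alpha)}$. Taking $\gamma=(\beta-1)/(70\alpha)$, we get
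$$m^6\le d^{\beta-1}. \tag{10}$$

*1. A sparse set of sites.* In $(-2L,-L]$, take $d$ blocks of length $d$ separated by gaps of length $d$. Choose a uniform site from each block, independently of everything else, and call the resulting set $S$. Apply (7) to each block. With $\mu_f$-probability at least $1-e^{-d/C}$, the set $S$ has at least $\theta d/2$ raisable sites.

*2. Decoupling.* For each time $k$, relax the constraint at $k$ by substituting $b$ for all $\xi_j$ with $j\in S$ and $j\le k-d$. Let $\widetilde B\supset B_f$ be the event that all relaxed constraints hold. By Lemma 6.a, subadditivity of $Q$ and Proposition 8,
$$\log\frac{\mathbb P(\widetilde B)}{Z(f)}\le Cd\sum_{i\ge d}Q(c_i)\le Cd^{2-\beta}\le Cd/m^6. \tag{11}$$
Each relaxed constraint involves at most one innovation from $S$.

Let $\mathcal F$ be generated by $S$, the innovations outside $S$, and the unordered pairs $\{\xi_j,\xi_j'\}$ for $j\in S$. Under $\mathbb P(\,\cdot\mid\mathcal F)$, the orders within the pairs are independent fair coins.

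Call $j\in S$ *free* if $|\xi_j-\xi'_j|\ge\delta$ and the relaxed constraints at times $j,\dots,j+d-1$ hold with $\min(\xi_j,\xi'_j)$ in place of $\xi_j$. This property is $\mathcal F$-measurable. The event $\widetilde B$ does not restrict the coins at free sites. On $B_f$, every raisable site of $S$ is free.

The weights $w_j$ of free sites lie in $[\varepsilon/(Cm),\varepsilon/m]$, so $\lfloor m\log w_j\rfloor$ takes at most $Cm$ values. Let $T$ be a largest set of free sites sharing one value, with ties broken by a fixed rule, and put $n=|T|$. There is an $\mathcal F$-measurable $w\asymp\varepsilon/m$ such that $w_j\in[we^{-1/m},w]$ on $T$.

Let $U$ be the number of $j\in T$ with $\xi_j>\xi'_j$. Given $\mathcal F$ and $\widetilde B$, it is binomial with parameters $n$ and $\frac12$. By Hoeffding's inequality, it exceeds $n/2+n/m^2$ with conditional probability at most $e^{-2n/m^4}$. Combining this with Step 1 and (11), we find that
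$$n\ge d/(Cm)\quad\text{and}\quad U\le n/2+n/m^2 \tag{12}$$
outside an event of $\mu_f$-probability at most $e^{-d/(Cm^5)}\le\exp(-\varepsilon^{-\gamma})$.

*3. The shift.* Put $\ell=\lfloor\varepsilon/w\rfloor$. On (12) we have $\ell\le Cm\le n/m^2$ by (10). Raise $\ell$ sites chosen uniformly among the $n-U$ raisable sites of $T$. This preserves $B_f$ and increases $X_0$ by an amount in $[(1-C/m)\varepsilon,\varepsilon]$.

The operation maps $\mathbb P(\,\cdot\mid\mathcal F,U=u)$ to $\mathbb P(\,\cdot\mid\mathcal F,U=u+\ell)$. For $u\le n/2+n/m^2$,
$$\binom nu\Big/\binom n{u+\ell}\le\Big(\frac{1+4/m^2}{1-4/m^2}\Big)^\ell\le1+C/m.$$
Sum over $u$, integrate over $\mathcal F$, and use $C/m\le\varepsilon^\gamma$. ∎

*Proof of Theorem 4.* Apply Lemma 9 to $I=[x,x+\varepsilon]$. This interval and its shifted version lie in $[x,x+2\varepsilon]$, and they overlap in an interval of length $\varepsilon^{1+\gamma}$. By Proposition 8, for small $\varepsilon$,
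$$2Q(\varepsilon)\le Q(2\varepsilon)+Q(\varepsilon^{1+\gamma})+\varepsilon^\gamma Q(2\varepsilon)+\exp(-\varepsilon^{-\gamma})\le Q(2\varepsilon)+\varepsilon^{1+\gamma/2}.$$
Divide by $2\varepsilon$ and sum over dyadic scales. It follows that $Q(\varepsilon)/\varepsilon$ is bounded. ∎

## 4. Purely exponential asymptotics and the quasi-stationary limit

Fix $h<H<h_*$. Let $u_n^+$ be the persistence probability from the state whose entries all equal $b$. This sequence is submultiplicative and dominates $u_n$. Changing the initial state changes $X_k$ by at most $r_k$, so Lemma 6.a gives
$$u_n\le\lambda^n\le u_n^+\le u_n\exp\Big(C\sum_{k=1}^nQ(r_k)\Big). \tag{13}$$
Together with Theorem 4, this proves the first assertion of Theorem 1.b.

In the rest of this section we assume that $\sum kc_k<\infty$ and prove Theorem 1.a. We have $\sum Q(r_k)<\infty$. For $\alpha<\infty$ this follows from Theorem 4. For $\alpha=\infty$ it follows from $Q(r_k)\le CkQ(c_k)$ and Proposition 8 with $\beta=3$.

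### 4.1. Cut times

Choose a small $\delta_1\in(0,b-b_1)$ and a large $d$, so that $\delta_1s+r_d\le H-h$. Call an innovation *high* if it is at least $b-\delta_1$. We can arrange that, from every initial state,
$$X_n\ge h\text{ and }\xi_{n+1}\text{ is high}\quad\Longrightarrow\quad X_{n+1}\ge h. \tag{14}$$
Indeed,
$$bs-X_1=c_0(b-\xi_1)+\sum_{k\ge0}c_{k+1}(b-y_{-k}).$$
The last sum is continuous in $y$. Since the $c_k$ strictly decrease, it is strictly less than $bs-h$ on the compact set $\{X_0\ge h\}$. So (14) holds for small $\delta_1$.

Let $y_*$ be the smallest state whose last $d$ entries are high. Replacing any initial state by $y_*$ decreases $X_k$ by at most $\delta_1r_k+r_{k+d}\le\min(2r_k,H-h)$. Put $U_n(y)=\lambda^{-n}\mathbb P_y(\tau>n)$. By Lemma 6.a and (13),
$$U_n(y)\le C\quad\text{for all }y,\qquad U_n(y_*)\ge1/C. \tag{15}$$

Call $t\in[d,n]$ an *$n$-cut* if two conditions hold:

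- the innovations $\xi_{t-d+1},\dots,\xi_t$ are high;
- the process started from $y_*$ and driven by $\xi_{t+1},\dots,\xi_n$ survives these $n-t$ steps.

An $n$-cut $t$ is also an $n'$-cut for $t\le n'\le n$. Conversely, suppose that $t$ is an $n$-cut. By minimality of $y_*$, every $t$-cut is then an $n$-cut, and $\tau>t$ implies $\tau>n$. Define
$$a_t(y)=\lambda^{-t}\mathbb P_y(\tau>t,\ t\text{ is the only }t\text{-cut}),\qquad e_n(y)=\lambda^{-n}\mathbb P_y(\tau>n,\text{ there is no }n\text{-cut}).$$
Decomposing at the first cut gives
$$U_n(y)=\sum_{t=d}^na_t(y)U_{n-t}(y_*)+e_n(y). \tag{16}$$

By (15) and (16), $\sum_ta_t(y)\le C$. Next, append $d$ high innovations to a surviving path of length $n\ge1$ that has no $n$-cut. By (14) the new path survives, and its first cut lies in $(n,n+d]$. Thus $e_n(y)\le C\sum_{n<t\le n+d}a_t(y)$, and $\sum_ne_n(y)<\infty$.

### 4.2. Convergence

For $y=y_*$, equation (16) is a renewal equation. In terms of generating functions, it reads $\widehat U(z)(1-\widehat a(z))=\widehat e(z)$. Here $1\le\widehat e(1)<\infty$, and $\widehat U(z)\asymp1/(1-z)$ as $z\uparrow1$ by (15). Hence $\{a_t(y_*)\}$ is a probability distribution with finite mean.

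This distribution is aperiodic. A run of $d$ high innovations shows that $a_d(y_*)>0$. By (4) and (14), one innovation close to $b_1$ followed by $d$ high ones shows that $a_{d+1}(y_*)>0$.

The renewal theorem [F, Ch. XIII] states that, for such a distribution and an absolutely summable forcing term, the solution of the renewal equation converges. So $U_n(y_*)\to V(y_*)>0$. By (16),
$$U_n(y)\to V(y)=V(y_*)\sum_ta_t(y).$$
If $\mathbb P_y(\tau>1)>0$, then some $a_t(y)$ is positive by (14). Integrating over the stationary initial state shows that $\lambda^{-n}u_n$ converges. Its limit is positive by (13).

Now let $\varphi$ be a bounded measurable function of the last $m$ entries of the state. Define $U_n^\varphi(y)$ like $U_n(y)$, with the weight $\varphi$ evaluated at time $n$. Then $U_n^\varphi$ satisfies (16) with a remainder bounded by
$$\|\varphi\|_\infty\Big(e_n(y)+2\sum_{n-m<t\le n}a_t(y)\Big),$$
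which is summable in $n$. The same argument shows that $U_n^\varphi(y)$ converges to $\sum_ta_t(y)$ times a constant depending only on $\varphi$. Since $\mathcal Y$ is compact, the conditioned states converge weakly to a limit $\nu$ that is independent of $y$. The stationary process has the same limit.

Finally, $\mathbb P(X_{n+1}\in I\mid\tau>n)\le Q(|I|)$, so $X_1$ has no atoms under $\mathbb P_\nu$. We may therefore pass to the limit through one step of the killed process. This shows that $\nu$ is quasi-stationary. ∎

## 5. The subexponential correction

We now assume that $\sum kc_k=\infty$, so $1<\alpha\le2$, and complete the proof of Theorem 1.b. Let $\mathcal U$ be the interior of the set of levels $h<h_*$ for which there is a $C$ such that
$$\mu_f(h-\varepsilon\le X_0<h)\ge\varepsilon/C\quad\text{for all }\varepsilon\in(0,1]\text{ and all barriers }f\le h\text{ with }f_0=-\infty. \tag{17}$$

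### 5.1. Proof of (2) for $h\in\mathcal U$

For $k\ge1$, write $X_k=Y_k+T_k$, where $T_k=\sum_{i\ge0}c_{k+i}\xi_{-i}$ is the contribution of the initial state. Put $S_m=\sum_{0\le i<m}\xi_{-i}$. Summation by parts shows that
$$|S_m|\le\eta m/2\text{ for all }m\ge m_0\quad\Longrightarrow\quad|T_k|\le\eta r_k/2+m_0c_k\text{ for all }k. \tag{18}$$
In particular, $T_k=o(r_k)$ a.s. under $\mathbb P$.

First we show that survival in the past lifts the future. Let $\zeta^+$ have the law of the innovations given $X_k\ge h$ for $-n<k\le0$. By the Harris inequality, this law stochastically dominates $\mathbb P$. By Strassen's theorem [KKO], there is a coupling with $\zeta^+\ge\zeta$ coordinatewise, where $\zeta$ has law $\mathbb P$. For $k\le n$,
$$\sum_{0\le i<k}(h-X_{-i}(\zeta))^+\le\sum_{0\le i<k}\big(X_{-i}(\zeta^+)-X_{-i}(\zeta)\big)\le s\sum_{0\le i<k}(\zeta^+_{-i}-\zeta_{-i})+G_k.$$
Consequently,
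$$T_k(\zeta^+)\ge T_k(\zeta)+\frac{c_{2k}}s\Big(\sum_{0\le i<k}(h-X_{-i}(\zeta))^+-G_k\Big).$$
The right-hand side does not involve $n$. We have $G_k=o(k)$, and $\mathbb E(h-X_0)^+>0$ by (17). So, by the ergodic theorem, the right-hand side divided by $r_k$ tends a.s. to a positive constant. Hence there is an $\eta>0$ such that, for all large $k_0$ and all $n$,
$$\mathbb P\big(T_k(\zeta^+)\ge2\eta r_k\text{ for }k_0\le k\le n\big)\ge\tfrac12. \tag{19}$$

Next we show that survival in the future hardly affects the past. Let $f_k=h-\eta r_k$ for $k_0\le k\le n$, with no other constraints. Apply (6) to the windows $(-m,0]$, which contain no constraints. By Hoeffding's inequality,
$$\mu_f(|S_m|>\eta m/2)\le e^{o(m)-\eta^2m/2},$$
uniformly in $k_0$ and $n$. So by (18), for large $k_0$, we have $T_k\le\eta r_k$ for all $k\ge k_0$ with $\mu_f$-probability at least $\frac12$. Therefore
$$Z(f)\le2\,\mathbb P(Y_k\ge h-2\eta r_k\text{ for }k_0\le k\le n). \tag{20}$$

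The variables $Y_k$ are independent of the initial state. Combining (19), (20) and the Harris inequality for the times $1\le k<k_0$, we get $u_{2n}\ge\frac14\pi_0^{k_0}u_nZ(f)$. Lowering the constraints one at a time and using (17), we also get
$$Z(f)\ge u_n\prod_{k=k_0}^n(1+\eta r_k/C).$$
Thus $\lambda^{2n}\ge u_{2n}\ge C^{-1}u_n^2e^{G_n/C}$. Since $G_n\to\infty$, this proves (2).

### 5.2. Levels satisfying (17)

Say that $z\in\mathcal S^{\mathbb Z}$ is a *dip* of length $m$, margin $\eta_1>0$ and height $h_0$ if $z_j=b$ outside $(-m,0]$, $X_0(z)=h_0$, and $X_k(z)\ge h_0+\eta_1$ for all $k\ne0$.

**Lemma 10.** *There is a $t_0=t_0(m,\eta_1,H)>0$ with the following property. If a dip of length $m$ and margin $\eta_1$ has height $h_0\le H$, then (17) holds for every $h\in(h_0-t_0,h_0)$.*

Before proving the lemma, we deduce the stated properties of $\mathcal U$.

Suppose that $h_1<h_2<h_*$ and $\lambda(h_1)>\lambda(h_2)$. By (13), $u_n^+(h_1)>u_n^+(h_2)$ for large $n$. So some finite word over $\mathcal S$, preceded by $b$'s, produces a path whose minimum lies in $[h_1,h_2)$. Stop the word when the minimum is first attained, and continue it with $b$'s. Since the $c_k$ strictly decrease, a shift of this sequence is a dip. By the lemma, $\mathcal U$ meets every open interval containing $h_1$ and $h_2$.

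The function $\lambda$ is not constant on $(-\infty,h_*)$. Indeed, $h_*>-b_-s$ and $\lambda=1$ for $h\le-b_-s$, while for larger $h$ we have $\lambda^n\le u_n^+<1$ for large $n$. Hence $\mathcal U\ne\varnothing$.

Finally, let $\mathcal S$ be an interval and $h\in(-b_-s,bs)$. Then $h=bs-(b-x_0)s_m$ for some $m$ and some $x_0\in(-b_-,b)$. The constant words $(x,\dots,x)$ of length $m$ give dips. As $x\downarrow x_0$, their heights decrease to $h$ and their margins stay bounded below. So $h\in\mathcal U$.

*Proof of Lemma 10.* Put $t=h_0-h$ and $F(\varepsilon)=\mu_f(h-\varepsilon\le X_0<h)$. Constants may now depend on $t$ and on the dip $z$. We first show that $F(\varepsilon)\ge\varepsilon^C$ for small $\varepsilon$, and then improve this using Lemma 9.

*1. A target configuration.* Put $g=b-b_1$ and $q_i=\frac t2(\frac23)^{i-1}$ for $i\ge1$. Let $j_i$ be the least $j$ with $gc_j\le q_i$. By regular variation, if $t_0$ is small then $gc_{j_i}\ge0.99q_i$ for all $i$. Moreover, $j_1$ and all the gaps $j_{i+1}-j_i$ are then as large as we wish.

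For $R\ge12$, let $z^R$ be $z$ with the entries at $-j_1,\dots,-j_R$ changed to $b_1$. For small $t_0$,
$$X_k(z^R)\ge h_0\quad(k\ne0),\qquad h-X_0(z^R)\in[0.47t,\,0.5t]. \tag{21}$$
For $k>-m$, the first bound holds because the change is at most $r_{j_1-m}\le\eta_1$. For $k\le-m$, it follows from (4) and the size of the gaps. The second bound follows by summing the $q_i$.

*2. Its conditional probability.* Choose $d$ and $\eta\in(0,g/200]$ with $\eta s+r_d\le t/10$. Call a time *protected* if it is within distance $d$ of the set $(-m,0]\cup\{-j_1,\dots,-j_R\}$. Let $O$ consist of the times within distance $2d$ of this set, so $|O|\le CR$. The event
$$E=\{|\xi_j-z^R_j|\le\eta\text{ for all }j\in O\}$$
has probability at least $e^{-CR}$. On $E$ we have $|X_k-X_k(z^R)|\le t/10$ at protected times. By (21), all constraints of $f$ at those times hold on $E$.

At an unprotected time $k$, replacing $(\xi_j)_{j\in O}$ by values from $E$ decreases $X_k$ by at most
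$$e_k=\sum_{j\in O,\,j\le k}c_{k-j}(b-z_j^R+\eta)\le t/10.$$
Put $e_k=0$ at protected times. Then $f+e$ is a barrier and $\sum e_k\le CR$. Resampling the innovations in $O$ shows that $\mathbb P(B_f\cap E)\ge Z(f+e)\,\mathbb P(E)$. By Lemma 6.a and Theorem 4, $\mu_f(E)\ge e^{-CR}$. A bound of the same form holds for
$$E'=E\cap\{\xi'_{-j_i}\ge b-\eta\text{ for all }i\le R\}.$$

*3. Tuning.* On $E'$, the weights $v_i=w_{-j_i}$ satisfy $v_{i+1}\ge v_i/2$ and $v_R\le t(\frac23)^R$. Also $0<h-X_0\le2v_1$.

For $i=1,\dots,R$ in turn, make the exchange at $-j_i$ if the current value of $h-X_0$ exceeds $v_i$. After step $i$ we have $0<h-X_0\le v_i$, and $B_f$ is preserved. There are $2^R$ possible sets of exchanges, so $F(t(\frac23)^R)\ge2^{-R}\mu_f(E')$. Hence $F(\varepsilon)\ge\varepsilon^C$ for small $\varepsilon$.

*4. The linear bound.* Apply Lemma 9 to $I=[h-2\varepsilon,h-\varepsilon)$, and put $\varepsilon'=\varepsilon(1+\varepsilon^\gamma)$. By Step 3, the additive error is at most $\varepsilon^\gamma F(\varepsilon)$ for small $\varepsilon$. Thus $F(2\varepsilon)\le2(1+\varepsilon^\gamma)F(\varepsilon')$, that is,
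$$\frac{F(\varepsilon')}{\varepsilon'}\ge(1+\varepsilon^\gamma)^{-2}\,\frac{F(2\varepsilon)}{2\varepsilon}.$$
Iterate from a fixed small scale. The scales decrease geometrically, so the product of the factors is positive. Together with monotonicity of $F$, this gives (17). ∎

## 6. Non-summable coefficients

In this section we prove Theorem 3. The process survives by rising to a height from which a fall below $h$ has probability about $s_n^{-2}$. The first lemma identifies this height, and the second gives the cost of reaching it. Much finer tail estimates for $c_k=k^{-\alpha}$ are given in [IW].

**Lemma 11.** *For every $\varepsilon\in(0,\frac18)$ there are $\eta\in(0,1)$ and $\vartheta_0>0$ such that, for large $m$, with $t=\chi s_m$ and $\vartheta=\vartheta_0/c_m$,*
$$\mathbb P\Big(\sum_{0\le k<m^2}c_k\xi_k<-(1-\varepsilon)t\Big)\ge e^{-(1-\eta)m},\qquad \sum_{k\ge0}\Lambda(\vartheta c_k)\le(1+\varepsilon)\vartheta t-m.$$

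*Proof.* Let $\alpha<1$, so that $mc_m\sim(1-\alpha)s_m$. We have $0\le\Lambda(x)\le C\min(|x|,x^2)$. Potter's bounds and dominated convergence give, for every real $x$,
$$\frac1m\sum_k\Lambda(xc_k/c_m)\to\int_0^\infty\Lambda(xu^{-\alpha})\,du,$$
whether we sum over all $k$ or over $k<m^2$. The limit is differentiable on $\mathbb R$, and equals $\frac\alpha{1-\alpha}(\chi x)^{1/\alpha}$ for $x\ge0$.

Taking $\vartheta_0=1/\chi$ gives the second bound. By the Gärtner–Ellis theorem [DZ, Theorem 2.3.6], the probability in the first bound equals $\exp\big(-(1-\varepsilon)^{1/(1-\alpha)}m+o(m)\big)$.

Let $\alpha=1$. Then $s_m\to\infty$ is slowly varying, and $mc_m=o(s_m)$. For small $\eta'>0$, the probability that $\xi_k<-(1-\varepsilon/2)b_-$ for all $0\le k<\eta'm$ is at least $e^{-m/3}$. The rest of the sum is independent of this event, and its variance tends to zero. This gives the first bound. For the second, take $\vartheta_0=1$ and note that
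$$\sum_k\Lambda(\vartheta c_k)\le\vartheta b_-s_m+C\vartheta^2\sum_{k\ge m}c_k^2\le\vartheta t+Cm,\qquad m=o(\vartheta t).\qquad∎$$

**Lemma 12.** *Fix $\varepsilon>0$, and put $c_k=0$ for $k<0$. For large $n$, the following exist.*

*a) Finitely supported numbers $0\le\varphi_j\le C/s_n$ such that $\sum_jc_{k-j}\varphi_j\ge1$ for $1\le k\le n$, and $\sum_j\varphi_j^2\le(1+\varepsilon)\kappa n/s_n^2$.*

*b) Probability weights $\psi_1,\dots,\psi_n\le C/n$ such that $g_j=\sum_k\psi_kc_{k-j}$ satisfies $\sum_jg_j^2\le(1+\varepsilon)s_n^2/(\kappa n)$.*

*Proof.* The measures $s_n^{-1}\sum_kc_k\delta_{k/n}$ converge vaguely to a measure $\mathsf m$ on $[0,\infty)$. It equals $(1-\alpha)u^{-\alpha}du$ for $\alpha<1$, and $\delta_0$ for $\alpha=1$. Put
$$K\varphi(x)=\int\varphi(x-u)\,\mathsf m(du),\qquad K^*\psi(x)=\int\psi(x+u)\,\mathsf m(du).$$
It suffices to find two continuous functions on $\mathbb R$:

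- a compactly supported $\varphi\ge0$ with $K\varphi>1$ on $[0,1]$ and $\|\varphi\|_2^2<(1+\varepsilon)\kappa$;
- a probability density $\psi$ supported in $[0,1]$ with $\|K^*\psi\|_2^2<(1+\varepsilon)/\kappa$.

Indeed, take $\varphi_j=\varphi(j/n)/s_n$, and $\psi_k$ proportional to $\psi(k/n)$. The rescaled discrete convolutions converge locally uniformly. For the remaining part of the sum in b), we have $\sum_{j<-An}g_j^2\le\sum_{j>An}c_j^2\le CA^{1-2\alpha}s_n^2/n$ for large $n$, which is negligible for large $A$.

For $\alpha=1$ we have $\kappa=1$, and both functions are obtained by approximating the indicator of $[0,1]$.

For $\alpha<1$, the operator $KK^*$ has kernel $(1-\alpha)^2B(1-\alpha,2\alpha-1)|x-y|^{1-2\alpha}$. The classical formula for the Riesz equilibrium measure of an interval [L, Ch. II] reads
$$\int_0^1|x-y|^{1-2\alpha}\big(y(1-y)\big)^{\alpha-1}dy=\Gamma(\alpha)\Gamma(1-\alpha),\qquad0\le x\le1.$$
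Hence the Beta$(\alpha,\alpha)$ density $\psi_*$ satisfies $KK^*\psi_*=1/\kappa$ on $[0,1]$, and $\|K^*\psi_*\|_2^2=1/\kappa$.

Approximate the lower semicontinuous functions $\psi_*$ and $\kappa K^*\psi_*$ by increasing sequences of non-negative continuous functions with compact support. For the second sequence, the images under $K$ converge to $1$ uniformly on $[0,1]$ by Dini's theorem. Multiplying by constants close to $1$ gives $\psi$ and $\varphi$. ∎

*Proof of Theorem 3.* Fix a small $\varepsilon>0$, and put
$$m=\lfloor2\log s_n\rfloor,\qquad t=\chi s_m,\qquad v_n=\frac{\kappa nt^2}{2\sigma^2s_n^2}.$$
We must show that $-\log u_n\sim v_n$. Note that $t\to\infty$, $t\le Cm=s_n^{o(1)}$, and $n/s_n^2\to\infty$.

*1. The upper bound.* Write $X_k=X'_k+X''_k$, where $X'_k=\sum_{0\le i<m^2}c_i\xi_{k-i}$. Call $k\in[1,n]$ *bad* if $X''_k<(1-2\varepsilon)t$. This property is determined at time $k-m^2$, and $X'_k$ is independent of the innovations up to that time. By Lemma 11, at a bad time the conditional probability of $X_k<h$ is at least $s_n^{2\eta-2}$.

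Expose the innovations successively along one residue class modulo $m^2$. The probability that $\tau>n$ and this class has at least $ns_n^{-\eta}$ bad times is at most $\exp(-ns_n^{\eta-2})$. The sum over all classes is at most $e^{-2v_n}$ for large $n$.

On the rest of $\{\tau>n\}$, the bad times have total $\psi$-weight at most $Cm^2s_n^{-\eta}$, and $X''_k\ge h-Cm^2$ at each of them. Consequently,
$$\sum_k\psi_kX''_k\ge(1-3\varepsilon)t.$$
The left-hand side equals $\sum_jg''_j\xi_j$, where $0\le g''_j\le g_j\le Cs_n/n$. Apply the exponential Chebyshev inequality with parameter $x=\kappa nt/(\sigma^2s_n^2)$. Since $x\max_jg_j\to0$, the logarithm of the probability of this event is at most
$$-(1-3\varepsilon)xt+(1+o(1))\frac{\sigma^2x^2}2\sum_jg_j^2\le-(1-8\varepsilon)v_n.$$

*2. The lower bound.* Put $y_j=(1+3\varepsilon)t\varphi_j/\sigma^2$, so that $\max_jy_j\to0$. Let $\widetilde{\mathbb P}$ be the product measure with density
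$$D=\prod_j\exp\big(y_j\xi_j-\Lambda(-y_j)\big)$$
with respect to $\mathbb P$. For $x,y\ge0$, convexity gives $\Lambda(x-y)-\Lambda(-y)\le\Lambda(x)$. As $x,y\to0$, the left-hand side equals $\Lambda(x)-(1+o(1))\sigma^2xy$.

Take $\vartheta$ from Lemma 11, and use these facts with $x=\vartheta c_{k-j}$ and $y=y_j$. The second applies when $k-j\ge m^2$. The terms with $k-j<m^2$ contribute only $O(m^2/s_n)$ to $\sum_jc_{k-j}\varphi_j$. Hence, for $1\le k\le n$,
$$\log\widetilde{\mathbb E}e^{-\vartheta X_k}\le\sum_i\Lambda(\vartheta c_i)-(1+2\varepsilon)\vartheta t\le-\varepsilon\vartheta t-m.$$
So $\widetilde{\mathbb P}(X_k<h)\le e^{-m}\le es_n^{-2}$ for large $n$. The Harris inequality for $\widetilde{\mathbb P}$ gives
$$\log\widetilde{\mathbb P}(\tau>n)\ge-Cn/s_n^2=-o(v_n).$$

Finally, put $q=1+\varepsilon$. Then $\log\mathbb ED^q\sim\frac12q(q-1)\sigma^2\sum_jy_j^2$. By Hölder's inequality and Lemma 12.a,
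$$\log u_n\ge\frac q{q-1}\log\widetilde{\mathbb P}(\tau>n)-\frac{\log\mathbb ED^q}{q-1}\ge-\big((1+\varepsilon)^2(1+3\varepsilon)^2+o(1)\big)v_n.$$
Letting $\varepsilon\to0$ in both bounds completes the proof. ∎

## References

[AGKW] M. Aizenman, F. Germinet, A. Klein, S. Warzel. On Bernoulli decompositions for random variables, concentration bounds, and spectral localization. *Probab. Theory Related Fields* 143 (2009).

[AMZ] F. Aurzada, S. Mukherjee, O. Zeitouni. Persistence exponents in Markov chains. *Ann. Inst. H. Poincaré Probab. Statist.* 57 (2021).

[BGT] N. Bingham, C. Goldie, J. Teugels. *Regular Variation.* Cambridge University Press, 1987.

[BDZ] E. Bolthausen, J.-D. Deuschel, O. Zeitouni. Entropic repulsion of the lattice free field. *Comm. Math. Phys.* 170 (1995).

[CSV] N. Champagnat, E. Strickler, D. Villemonais. Uniform Wasserstein convergence of penalized Markov processes. arXiv:2306.16051.

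[DM] A. Dembo, S. Mukherjee. Persistence of Gaussian processes: non-summable correlations. *Probab. Theory Related Fields* 169 (2017).

[DZ] A. Dembo, O. Zeitouni. *Large Deviations Techniques and Applications*, 2nd ed. Springer, 1998.

[E] P. Erdős. On a lemma of Littlewood and Offord. *Bull. Amer. Math. Soc.* 51 (1945).

[FFM1] N. Feldheim, O. Feldheim, S. Mukherjee. Persistence and ball exponents for Gaussian stationary processes. arXiv:2112.04820.

[FFM2] N. Feldheim, O. Feldheim, S. Muirhead. Persistence and entropic repulsion of stationary Gaussian fields with spectral singularity at the origin. arXiv:2605.20587.

[F] W. Feller. *An Introduction to Probability Theory and Its Applications*, Vol. I, 3rd ed. Wiley, 1968.

[HN] E. Hashorva, S. Novikov. Sharp persistence asymptotics for fractional Brownian motion. arXiv:2612.33510.

[HKW] G. Hinrichs, M. Kolb, V. Wachtel. Persistence of one-dimensional AR(1)-sequences. *J. Theoret. Probab.* 33 (2020).

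[IW] A. Iksanov, V. Wachtel. Precise tail behavior of some Dirichlet series. arXiv:2310.10097.

[KKO] T. Kamae, U. Krengel, G. O'Brien. Stochastic inequalities on partially ordered spaces. *Ann. Probab.* 5 (1977).

[K] H. Kesten. On the number of self-avoiding walks. *J. Math. Phys.* 4 (1963).

[L] N. Landkof. *Foundations of Modern Potential Theory.* Springer, 1972.

[R] D. Ruelle. Statistical mechanics of a one-dimensional lattice gas. *Comm. Math. Phys.* 9 (1968).

[VW] V. Vysotsky, V. Wachtel. Persistence of AR(1) sequences with Rademacher innovations and linear mod 1 transforms. arXiv:2305.10038.
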